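\documentclass[12pt]{article}
\usepackage[utf8]{inputenc}
\usepackage{times,amsmath,amssymb,amsthm,mathrsfs}
\usepackage[margin=1in]{geometry}
\numberwithin{equation}{section}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem*{thmC}{Theorem C}
\newtheorem*{thmD}{Theorem D}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}

\newcommand{\imun}{\sqrt{-1}}
\newcommand{\dbar}{\overline{\partial}}
\newcommand{\ddc}{dd^c}
\newcommand{\norm}[1]{\lVert #1\rVert}
\newcommand{\td}{\mathrm{Td}}
\newcommand{\ch}{\mathrm{ch}}
\newcommand{\tr}{\mathrm{Tr}}
\newcommand{\OO}{\mathscr{O}}
\newcommand{\LL}{\mathscr{L}}

\title{Quillen norms for families of curves with cusps.\\
A short proof of the continuity and curvature theorems.}
\author{Claude}
\date{Autonomous unpublished manuscript}

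\begin{document}
\maketitle

\noindent\textbf{Abstract.}
We give a short proof of Finski's continuity and curvature theorems for the
Quillen norm of a degenerating family of curves with cusps, in their original
generality. Both are read off from one explicit formula for the norm, which is
proved on each fiber separately. Its terms are then controlled by dominated
convergence. The argument does without the anomaly formula for cusps, the
Bott-Chern theory of singular metrics and the theory of positive currents.

\tableofcontents

\section{Introduction}

This article concerns the behavior of the Quillen norm when a curve with cusps
acquires nodes.

For a smooth family of compact curves, the Quillen norm on the determinant of
the cohomology is smooth, and its curvature is the Riemann-Roch-Grothendieck
form. This is due to Quillen \cite{Q} and Bismut-Gillet-Soul\'e \cite{BGS3}.
Bismut-Bost \cite{BB} allowed nodal fibers, and Takhtajan-Zograf \cite{TZ}
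allowed hyperbolic metrics with cusps. Finski \cite{Fin1} defined the analytic
torsion for general metrics with cusps, and in \cite{Fin2} he treated nodes and
cusps together. Our purpose is to simplify the proof of the two main theorems of
\cite{Fin2}. We begin with their statements.

Let $\pi:X\to S$ be a proper surjective holomorphic map of complex manifolds,
whose fibers $X_t$ are curves with at worst nodes. Write $\Sigma\subset X$ for
the submanifold of nodes and $\Delta=\pi_*\Sigma$ for the divisor of singular
fibers. Fix disjoint holomorphic sections
$\sigma_1,\dots,\sigma_m:S\to X\setminus\Sigma$, a holomorphic vector bundle
$\xi$ of rank $r$ on $X$ and an integer $n\le0$. Put
\[
D=\sum_i\sigma_i(S),\qquad L=\omega_{X/S}\otimes\OO_X(D),\qquad
\lambda=\det\big(R^\bullet\pi_*(\xi\otimes L^n)\big)^{-1}.
\]

Let $h^\xi$ be a smooth Hermitian metric on $\xi$ away from $\pi^{-1}(\Delta)$,
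and let $h^\omega$ be one on $\omega_{X/S}$ away from $\pi^{-1}(\Delta)\cup D$.
We require $h^\omega$ to have \emph{cusps}: for each $t\notin\Delta$ and each
$i$, there is a holomorphic coordinate $y_i$ on $X_t$, centered at
$\sigma_i(t)$, such that near this point
\begin{equation}\label{eq_cusp}
\norm{dy_i}=\big|y_i\ln|y_i|\big|.
\end{equation}
Nothing is assumed about the dependence of $y_i$ on $t$. The \emph{Wolpert norm}
on $\sigma_i^*\omega_{X/S}$ is given by $\norm{dy_i}^W=1$, cf.\ \cite{Wol}. Away
from $D$ we have $L=\omega_{X/S}$, so $h^\omega$ defines a singular metric $h^L$
on $L$. Let $\norm{\cdot}_Q$ be the Quillen norm on
$\lambda|_{S\setminus\Delta}$ which \cite{Fin1} attaches to $h^\omega$ and
$h^\xi\otimes(h^L)^n$. Let $\norm{\cdot}^{\rm div}$ be the norm on
$\OO_S(\Delta)|_{S\setminus\Delta}$ for which the canonical section has length
$1$. The object of study is
\begin{align*}
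\LL_n&=\lambda^{12}\otimes\big(\otimes_i\sigma_i^*\omega_{X/S}\big)^{-r}
\otimes\OO_S(\Delta)^r,\\
\norm{\cdot}^{\LL_n}&=\norm{\cdot}_Q^{12}\otimes(\norm{\cdot}^W)^{-r}
\otimes(\norm{\cdot}^{\rm div})^r .
\end{align*}
Three sets of hypotheses are considered in \cite{Fin2}. The growth conditions in
them are explained in Section \ref{sect_loglog}.

\medskip
\textbf{Assumption S1.} The metric $h^\xi$ is smooth on $X$. The metric $h^L$ is
smooth on $X\setminus D$ and pre-log-log of infinite order along $D$.

\textbf{Assumption S2.} The divisor $\Delta$ has normal crossings, $h^\xi$ is
pre-log-log along $\pi^{-1}(\Delta)$, and $h^L$ is pre-log-log along
$\pi^{-1}(\Delta)\cup D$.

\textbf{Assumption S3.} The divisor $\Delta$ has normal crossings and $h^\xi$ is
smooth on $X$. The metric $h^L$ is continuous on $X\setminus(\Sigma\cup D)$, has
log-log growth along $\Sigma\cup D$, and is good along $\pi^{-1}(\Delta)$ on
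$X\setminus D$. The restriction of $c_1(L,h^L)$ to the fibers is continuous on
$X\setminus(\Sigma\cup D)$ and has log-log growth along $D$.

\begin{defn}
Let $f$ be a real function on $S\setminus\Delta$.

a) If $\Delta$ has normal crossings, $f$ is \emph{nice} when $f$ and its
distributional derivatives $\partial f$, $\dbar f$, $\partial\dbar f$ on $S$ are
given by continuous forms on $S\setminus\Delta$ with log-log growth along
$\Delta$.

b) It is \emph{very nice} when, locally on $S$, it can be written
$f_0+\sum_jf_j|w_j|^2\ln|w_j|$. Here the $f_j$ are smooth, and the $w_j$ are
holomorphic equations, with $dw_j\ne0$, of the branches of $\Delta$.

c) A norm on a line bundle is nice (very nice) if $f=\ln\norm{v}^2$ is so for
all local holomorphic frames $v$. Its first Chern current is then
$\partial\dbar f/(2\pi\imun)$, computed on $S$.
\end{defn}

We keep the lettering of \cite{Fin2}.

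\begin{thmC}[Continuity theorem]
The norm $\norm{\cdot}^{\LL_n}$ is very nice under \textbf{S1}, is nice under
\textbf{S2}, and extends continuously to $S$ under \textbf{S3}.
\end{thmC}

\begin{thmD}[Curvature theorem]
Consider the $(2,2)$-form
\[
P=12\Big[\td\big(L^{-1},(h^L)^{-1}\big)\,\ch(\xi,h^\xi)\,
\ch\big(L^n,(h^L)^n\big)\Big]^{[4]} .
\]
Under \textbf{S1} or \textbf{S2}, the forms $\pi_*P$ and
$\sigma_i^*c_1(\xi,h^\xi)$ on $S\setminus\Delta$ are locally integrable on $S$,
and under \textbf{S2} they have log-log growth along $\Delta$. The currents on
$S$ which they define are closed, and
\begin{equation}\label{eq_curv}
c_1\big(\LL_n,(\norm{\cdot}^{\LL_n})^2\big)
=-[\pi_*P]-6\sum_i[\sigma_i^*c_1(\xi,h^\xi)].
\end{equation}
\end{thmD}

We quote three earlier results on Quillen norms, all stated in Section
\ref{sect_inputs}. They are the anomaly formula on a compact curve \cite{BGS3},
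the theorem of Bismut-Bost for smooth metrics \cite{BB}, and the compact
perturbation theorem for a single curve with cusps \cite{Fin1}. The proof in
\cite{Fin2} starts from the same three. It uses in addition the anomaly formula
for cusps \cite[Theorem B]{Fin1}, the Bott-Chern theory of singular metrics
\cite{BKK1}, a further application of Igusa's asymptotics of fiber integrals,
and a potential theory for log-log currents based on theorems of Skoda-El Mir
and Siu. We use none of these four, and no statement proved in \cite{Fin2}.
Three observations take their place.

First, the norm can be computed outright, on one fiber at a time (Proposition
\ref{prop_formula}). The coordinates $y_i$ drop out of the answer, because their
only contribution is the Wolpert norm. So there is no need to modify the metric
in order to make them depend holomorphically on $t$. Theorem C follows by
inspecting the terms of this formula, and Theorem D by differentiating them.

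Second, the collar $zz'=t$, cut along its middle circle, consists of two
truncated cusps. All our bounds on fiber integrals, at nodes as well as at
marked points, thus come from the single convergent integral (\ref{eq_int}).

Third, the Bott-Chern form of a singular metric on $\xi$ need not be estimated.
The derivative of its fiber integral is the fiber integral of a Chern-Simons
form. This is a polynomial in the connection and the curvature, so \textbf{S2}
bounds it directly (Lemma \ref{lem_cs}).

\begin{rem}
a) The idea of flattening the cusps in order to reach the setting of \cite{BB}
is Finski's. A formula of the same kind as Proposition \ref{prop_formula}, with
an explicit constant, is obtained in \cite{Fin3} in the course of studying the
extension given by Theorem C. We do not use it. Step 2 in our proof of that
proposition is a metric form of Deligne's computation \cite{Del} of the pairing
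with $\OO(D)$.

b) Lemma \ref{lem_loglog} is standard, see \cite{Mum}, \cite{BKK2}, \cite{Fr}.
The conclusion of Lemma \ref{lem_push} goes back to Freixas
\cite[Theorem 5.1.3]{FrTh} and \cite[Proposition 3.1]{Fin2}. We prove both in
full. The transgression identity behind Lemma \ref{lem_cs} is classical
\cite{BC}, \cite{CS}; see \cite{EFW} for its use in families of curves.

c) A different approach, through Deligne's isomorphism, is announced in
\cite{Fin2}. For smooth metrics and a one-dimensional base, such an approach was
carried out by Eriksson \cite{Eri}.
\end{rem}

The article is arranged as follows. Section 2 contains the definitions and the
quoted results. Section 3 establishes the formula for the norm and Theorem C.
Section 4 deduces Theorem D.

\medskip
\textbf{Notation.} We put $\ddc=\frac{\imun}{2\pi}\partial\dbar$. A divisor and
its support are denoted by the same letter, and $[\eta]$ is the current of a
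locally integrable form $\eta$. For $0<|z|<\epsilon<e^{-e}$ we write
\[
\Lambda(z)=\ln\big|\ln|z|\big|,\qquad \zeta(z)=\frac{dz}{z\ln|z|},\qquad
\mu=\imun\,\zeta(z)\wedge\overline{\zeta(z)} .
\]
Then $\Lambda\ge1$, and for every $p\ge0$
\begin{equation}\label{eq_int}
\int_{|z|<\epsilon}\Lambda(z)^p\mu
=4\pi\int_{|\ln\epsilon|}^\infty\frac{(\ln x)^p}{x^2}\,dx<\infty .
\end{equation}

\section{Singular metrics and Quillen norms}

This section gathers the background. Section 2.1 deals with growth conditions,
Section 2.2 fixes notation for characteristic forms, and Section 2.3 states the
three quoted theorems.

\subsection{Log-log singularities}\label{sect_loglog}

Let $Z$ be a normal crossing divisor in a complex manifold $Y$, given in local
coordinates by $z_1\cdots z_k=0$. We expand forms in the coframe made of
$\zeta(z_j)$ for $j\le k$, $dz_j$ for $j>k$, and their conjugates. The following
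notions are local on $Y$ and independent of the coordinates, cf.\ \cite{Mum},
\cite{BKK1}, \cite{BKK2}.

\begin{defn}
a) A continuous form on $Y\setminus Z$ has \emph{log-log growth} if its
coefficients are $O(\prod_{j\le k}\Lambda(z_j)^p)$ for some $p$, and
\emph{Poincar\'e growth} if one can take $p=0$. The growth is \emph{of infinite
order} if such a bound also holds for each iterated derivative of the
coefficients along $z_j\partial_{z_j}$ for $j\le k$, $\partial_{z_j}$ for $j>k$,
and their conjugates.

b) A smooth form $\eta$ on $Y\setminus Z$ is \emph{pre-log-log} (of infinite
order) if $\eta$, $\partial\eta$, $\dbar\eta$ and $\partial\dbar\eta$ have
log-log growth (of infinite order).

c) Let $H$ be the matrix of a metric, smooth on $Y\setminus Z$, in a local
holomorphic frame on $Y$. The metric is \emph{pre-log-log} (of infinite order)
if $H$ and $(\det H)^{-1}$ are $O(\prod_{j\le k}|\ln|z_j||^p)$ and the matrix of
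its Chern connection is pre-log-log (of infinite order). A metric on a line
bundle is \emph{good} if $d\ln H$ and $\ddc\ln H$ have Poincar\'e growth.
\end{defn}

Forms with log-log growth make up an algebra, which contains the smooth forms on
$Y$. For a pre-log-log metric, the curvature has log-log growth and the function
$\ln\det H$ is pre-log-log.

In \textbf{S3}, the growth condition on $h^L$ means that
$\ln H=O(\Lambda(\mathrm{dist}(\cdot,\Sigma\cup D))^p)$ near each point of
$\Sigma\cup D$. The one on $c_1(L,h^L)$ means that its restriction to the fibers
is $O(\Lambda(z)^p)\mu$ near each point of $D$, where $z$ is a local equation of
$D$.\footnote{In \cite{Fin2} this is phrased by evaluating the form on vertical
vector fields. The bound stated here is the one used there. It is weaker than a
log-log bound on the coefficient of $dz\wedge d\overline z$.}

\begin{lem}\label{lem_loglog}
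a) Forms with log-log growth are locally integrable on $Y$. If $\eta,\eta'$ are
two such forms and $\partial\eta=\eta'$ as currents on $Y\setminus Z$, then
$\partial[\eta]=[\eta']$ on $Y$. The same holds for $\dbar$.

b) If $f$ is smooth on $Y\setminus Z$ and $df$ has log-log growth, then so has
$f$.
\end{lem}

\begin{proof}
a) Integrability follows from (\ref{eq_int}). Take a smooth function $\kappa$
equal to $1$ on $(-\infty,1]$ and to $0$ on $[2,\infty)$. Put
$x_j=|\ln|z_j||/R$ and $\kappa_R=\prod_{j\le k}\kappa(x_j)$. As $\kappa_R$
vanishes near $Z$,
\[
\partial[\kappa_R\eta]=[\kappa_R\eta']+[\partial\kappa_R\wedge\eta].
\]
We have $\partial(\kappa(x_j))=\frac12x_j\kappa'(x_j)\zeta(z_j)$. So the
coefficients of $\partial\kappa_R$ are bounded uniformly in $R$, and they tend
to $0$ pointwise. Let $R\to\infty$ and use dominated convergence.

b) Move $z_1,\dots,z_k$ in turn, along rays, out to the circles
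$|z_j|=\epsilon$, and integrate $df$ along this path. The path ends in a fixed
compact subset of $Y\setminus Z$, no $\Lambda(z_j)$ increases along it, and
$\int_{|z|}^\epsilon\Lambda(x)^p\,\frac{dx}{x|\ln x|}\le\Lambda(z)^{p+1}$.
\end{proof}

By a), a pre-log-log function $f$ on $S\setminus\Delta$ is nice, and
$\ddc[f]=[\ddc f]$. When $\Delta$ has normal crossings, this applies to very
nice functions, since $|w|^2\ln|w|$ is pre-log-log.

\subsection{Chern and Bott-Chern forms}

Put $\ell=c_1(L,h^L)$, $c=c_1(\xi,h^\xi)$, and let $\Omega$ be
$\frac{\imun}{2\pi}$ times the curvature of $h^\xi$. Then
\[
P=a\ell^2+b\,\ell c+6\tr[\Omega^2],\qquad a=r(6n^2-6n+1),\quad b=12n-6 .
\]
A \emph{smooth triple} $\mathbf h_0=(h_0^L,h_0^D,h_0^\xi)$ consists of smooth
metrics on $L$, $\OO_X(D)$ and $\xi$, over $X$ or over one fiber. It induces a
smooth metric $h_0^\omega=h_0^L/h_0^D$ on $\omega_{X/S}$, and hence an ordinary
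Quillen norm on $\lambda$ away from $\Delta$. Objects attached to a triple carry
its index, as in $\ell_0,c_0,\Omega_0,P_0$. With $s_D$ the canonical section of
$\OO_X(D)$, we set
\[
\gamma_0=\ln h_0^D(s_D,s_D),\qquad \nu_0=c_1(\OO_X(D),h_0^D),\qquad
\Theta_0=r(6n-2)\ell_0+r\nu_0+6c_0 .
\]
The Poincar\'e-Lelong formula reads $\ddc[\gamma_0]=\delta_D-\nu_0$. The Chern
form of $h_0^\omega$ is $\ell_0-\nu_0$, and expanding gives
\begin{equation}\label{eq_expand}
12\big[\td(\omega_{X/S}^{-1})\,\ch(\xi\otimes L^n)\big]^{[4]}(\mathbf h_0)
=P_0+\nu_0\Theta_0 .
\end{equation}

Bott-Chern classes will be needed for smooth metrics only
\cite[\S1]{BGS1}. Let $h_s$, $0\le s\le1$, be a path of metrics with normalized
curvatures $\Omega_s$, and let $u_s=h_s^{-1}\dot h_s$. The Bott-Chern class of
an invariant polynomial $\Phi$ is represented, modulo
$\operatorname{Im}\partial+\operatorname{Im}\dbar$, by
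$-\int_0^1\Phi'(\Omega_s)\cdot u_s\,ds$. Its $\ddc$ is
$\Phi(\Omega_1)-\Phi(\Omega_0)$. In particular, suppose that the metrics of two
line bundles $N,N'$ are multiplied by $e^{-w},e^{-w'}$. Then the class of
$c_1(N)c_1(N')$ is represented by
\begin{equation}\label{eq_prod}
w\,c_1(N')_{\rm new}+w'\,c_1(N)_{\rm old}.
\end{equation}
We compare $(h^L,h^\xi)$ with $\mathbf h_0$, on the set where the metrics are
smooth, through the real forms
\begin{equation}\label{eq_ab}
\begin{aligned}
\varphi&=\ln(h_0^L/h^L),&\qquad
\alpha&=a\varphi(\ell_0+\ell)+b(\varphi c+\psi\ell_0),\\
\psi&=\ln\det(h_0^\xi/h^\xi),&\qquad
\beta&=-\int_0^1\tr[u_s\Omega_s]\,ds,
\end{aligned}
\end{equation}
where $\beta$ refers to the path $(1-s)h_0^\xi+sh^\xi$. Thus $\alpha+12\beta$
represents the Bott-Chern class of $P$, and
\begin{equation}\label{eq_ddc}
\ddc\varphi=\ell-\ell_0,\qquad \ddc\psi=c-c_0,\qquad
\ddc\alpha=a(\ell^2-\ell_0^2)+b(\ell c-\ell_0c_0).
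\end{equation}

\subsection{Three results on Quillen norms}\label{sect_inputs}

\begin{thm}[{Anomaly formula, \cite[Theorem 1.23]{BGS3}}]\label{thm_anom}
Let $E$ be a holomorphic vector bundle on a compact Riemann surface $M$. Under a
change of smooth metrics on $\omega_M$ and $E$, the logarithm of the squared
Quillen norm on $(\det H^\bullet(M,E))^{-1}$ increases by the integral over $M$
of the Bott-Chern class of $\td(\omega_M^{-1})\ch(E)$.
\end{thm}

\begin{thm}[{Bismut-Bost, \cite[Th\'eor\`emes 2.1, 2.2]{BB}}]\label{thm_bb}
Let $\mathbf h_0$ be a smooth triple on $X$, with Quillen norm
$\norm{\cdot}_{Q,0}$. Then the norm
$\norm{\cdot}_{Q,0}^{12}\otimes(\norm{\cdot}^{\rm div})^r$ on
$\lambda^{12}\otimes\OO_S(\Delta)^r$ is very nice. The fiber integral of the
form (\ref{eq_expand}) is locally integrable on $S$, and the first Chern current
of this norm is $-[\pi_*(P_0+\nu_0\Theta_0)]$.
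\end{thm}

The third result is the only property of the torsion with cusps that we use. In
it the base is a point, and $X=M$ is a compact Riemann surface.

\begin{thm}[{Compact perturbation, \cite[Theorem A, Remark 1.4]{Fin1}}]
\label{thm_pert}
Suppose that (\ref{eq_cusp}) holds on disjoint discs $\{|y_i|<\epsilon\}$. Let
$\rho,\tau$ be functions vanishing outside these discs, such that $e^\rho h^L$
and $e^\tau h^\omega$ extend to smooth metrics over $M$. Let
$\norm{\cdot}_{Q,1}$ be the Quillen norm of $e^\tau h^\omega$ and
$h^\xi\otimes(e^\rho h^L)^n$. Then
\[
2\ln\big(\norm{\cdot}_Q/\norm{\cdot}_{Q,1}\big)-\int_M(n\rho-\tau/2)\,c
\]
depends only on $n$, $r$ and the expressions of $\rho,\tau$ in the coordinates
$y_1,\dots,y_m$.\footnote{We follow the Bott-Chern form of the statement, given
in \cite[Remark 1.4a)]{Fin1}. The term $-\tau/2$ is the logarithm of the ratio
of the two norms on the tangent bundle.}
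\end{thm}

\section{An explicit formula for the norm: a proof of Theorem C}

In Section 3.1 we compute the norm. Section 3.2 treats the fiber integrals which
occur in the result, and Section 3.3 concludes the proof. Theorems C and D are
local on the base, so we fix $t_0\in S$ and shrink $S$ around it whenever
convenient.

\subsection{Comparison with smooth metrics}

By a \emph{cut-off} we mean a smooth radial function on $\mathbb C$, with small
compact support, equal to $1$ near $0$. Choose holomorphic equations $z_i$ of
the sections, such that the maps $(z_i,\pi)$ identify disjoint neighborhoods
$V_i$ of $\sigma_i(S)$ with $\{|z|<\epsilon\}\times S$. Choose a cut-off
$\chi_0$ and a smooth triple $\mathbf h_0$ on $X$ with
\begin{equation}\label{eq_ref}
\gamma_0=\sum_i\chi_0(z_i)\ln|z_i|^2,\qquad
\norm{dz_i/z_i}_{h_0^L}=1\ \text{ near }\sigma_i(S).
\end{equation}
Then $\ell_0$ and $\nu_0$ vanish near $D$. The function
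$G=\pi_*(\gamma_0\Theta_0)$ is smooth on $S$, because on $V_i$ it integrates a
smooth form against a fixed integrable function of $z_i$.

Let $v$ be a holomorphic frame of $\lambda^{12}\otimes\OO_S(\Delta)^r$, and let
$F_0=\ln\norm{v}^2$ for the norm of Theorem \ref{thm_bb}. The function we have
to study is
\[
F=\ln\big(\norm{v\otimes(dz_1\otimes\dots\otimes dz_m)^{-r}}^{\LL_n}\big)^2 .
\]

\begin{prop}\label{prop_formula}
There is a constant $C$ such that, on $S\setminus\Delta$,
\begin{equation}\label{eq_main}
F=F_0+G+\pi_*\alpha+12\,\pi_*\beta+6\sum_i\sigma_i^*\psi+C .
\end{equation}
\end{prop}

\begin{proof}
Fix $t\notin\Delta$. All integrals are over $X_t$, and we write
$f(D)=\sum_if(\sigma_i(t))$. Take a cut-off $\chi$ such that the functions
$\chi(y_i)$ are supported in disjoint discs on which (\ref{eq_cusp}) holds.
Define a smooth triple $\mathbf h_1$ on $X_t$ by $h_1^\xi=h^\xi$ and
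\[
h_1^L=e^\rho h^L,\qquad \rho=-2\sum_i\chi(y_i)\Lambda(y_i),\qquad
\gamma_1=\sum_i\chi(y_i)\ln|y_i|^2 .
\]
Then $\norm{dy_i/y_i}_{h_1^L}=1$ near $\sigma_i(t)$, and
$h_1^\omega=e^{\rho-\gamma_1}h^\omega$. On the discs, the expressions of
$\rho,\gamma_1,\ell,\ell_1,\nu_1$ in the coordinates $y_i$ depend only on
$\chi$. We write $\equiv$ for equality up to a number depending only on
$\chi,m,n,r$.

Let $q$, $q_0$, $q_1$ be the values of $\ln\norm{v(t)}^2$ given by the Quillen
norms of the metrics with cusps, of $\mathbf h_0$ and of $\mathbf h_1$. Since
$\norm{dz_i}^W$ is the value of $|z_i/y_i|$ at $\sigma_i(t)$,
\begin{equation}\label{eq_s0}
F(t)-F_0(t)=q-q_0-r(\gamma_0-\gamma_1)(D).
\end{equation}

\textbf{Step 1.} Theorem \ref{thm_pert}, with $\tau=\rho-\gamma_1$, gives
\begin{equation}\label{eq_s1}
q-q_1\equiv\int(b\rho+6\gamma_1)c\equiv b\int\rho c+\int\gamma_1\Theta_1 .
\end{equation}

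\textbf{Step 2.} Let $\varphi_1,\alpha_1$ be the forms (\ref{eq_ab}) with
$h_1^L$ in place of $h^L$. Put
\[
\theta=r(6n-2)\varphi_1+r(\gamma_0-\gamma_1)+6\psi .
\]
This function is smooth on $X_t$, and $\ddc\theta=\Theta_1-\Theta_0$. By Theorem
\ref{thm_anom}, (\ref{eq_expand}) and (\ref{eq_prod}),
\[
q_1-q_0=\int\big(\alpha_1+12\beta+(\gamma_0-\gamma_1)\Theta_1+\theta\nu_0\big).
\]
By the Poincar\'e-Lelong formula,
$\int\theta\nu_0=\theta(D)-\int\gamma_0(\Theta_1-\Theta_0)$. Moreover
$\varphi_1(D)=0$, since $dz_i/z_i$ and $dy_i/y_i$ have the same residue, hence
the same value in $L$ at $\sigma_i(t)$. Therefore
\begin{equation}\label{eq_s2}
q_1-q_0=\int(\alpha_1+12\beta)+G(t)-\int\gamma_1\Theta_1
+r(\gamma_0-\gamma_1)(D)+6\psi(D).
\end{equation}

\textbf{Step 3.} We have $\varphi=\varphi_1+\rho$ and $\ell=\ell_1+\ddc\rho$
away from $D$, so
\[
\alpha-\alpha_1=a\varphi_1\ddc\rho+a\rho(\ell_0+\ell)+b\rho c .
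\]
The function $\rho$ is pre-log-log on $X_t$, because
$\partial\Lambda=\zeta/2$ and $\ddc\Lambda=-\mu/(8\pi)$. By Lemma
\ref{lem_loglog}a), all the terms are integrable and
$\int\varphi_1\ddc\rho=\int\rho(\ell_1-\ell_0)$. Hence
\begin{equation}\label{eq_s3}
\int(\alpha-\alpha_1)=a\int\rho(\ell_1+\ell)+b\int\rho c\equiv b\int\rho c .
\end{equation}

Together, (\ref{eq_s0})--(\ref{eq_s3}) give (\ref{eq_main}) at $t$, with $C$
depending only on $\chi,m,n,r$. Any two smooth fibers admit a common $\chi$, so
$C$ does not depend on $t$.
\end{proof}

\subsection{Integration along the fibers}\label{sect_push}

Here we assume that $\Delta$ has normal crossings; it may be empty. Take
coordinates $t=(t_1,t_2,\dots)$ centered at $t_0$, with
$\Delta=\{t_1\cdots t_k=0\}$. Near a node, $X$ is given by $zz'=w(t)$ with
$dw\neq0$ \cite[Proposition 3.1]{BB}. Since $\{w=0\}\subset\Delta$, the function
$w$ is a unit times some $t_j$, and we absorb the unit in $z'$. So, after
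shrinking $S$, we can cover $X$ by finitely many charts of two kinds:
\begin{itemize}
\item products $\{|z|<\epsilon\}\times S$, in which $D$ is empty or equal to
$\{z=0\}$;
\item collars $\{(z,z',t):|z|,|z'|<\epsilon,\ zz'=t_j\}$, $j\le k$, disjoint
from $D$.
\end{itemize}
Cut each collar along $|z|=|z'|$. By symmetry it is enough to consider the half
$|z'|<|z|$, on which we use the coordinates $(z,t)$. With a partition of unity,
every fiber integral over $S\setminus\Delta$ becomes a finite sum of integrals
over \emph{pieces}
\[
\delta(t)<|z|<\epsilon,\qquad\text{where }\ \delta(t)=0\ \text{ or }\
\delta(t)=|t_j|^{1/2}.
\]
On a half collar we have $|t_j|\le|z'|\le|t_j|^{1/2}\le|z|$. It follows that
\begin{equation}\label{eq_half}
\Lambda(z')\le\Lambda(t_j),\qquad
\zeta(z')=\frac{\ln|t_j|}{\ln|z'|}\,\zeta(t_j)
-\frac{\ln|z|}{\ln|z'|}\,\zeta(z),
\end{equation}
and that both quotients lie in $[0,2]$.

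\begin{lem}\label{lem_push}
a) If $\eta$ has log-log growth along $\pi^{-1}(\Delta)\cup D$, then $\pi_*\eta$
is continuous on $S\setminus\Delta$ and has log-log growth along $\Delta$.

b) If $\eta$ is a real $(1,1)$-form, pre-log-log along $\pi^{-1}(\Delta)\cup D$,
then $\pi_*\eta$ is nice and $\ddc[\pi_*\eta]=[\pi_*\ddc\eta]$.
\end{lem}

\begin{proof}
a) On each piece, expand $\eta$ in $\zeta(z)$, $\overline{\zeta(z)}$ and the
coframe of Section \ref{sect_loglog} for $(S,\Delta)$. The coefficients are
continuous and $O(\Lambda(z)^p\prod_{j\le k}\Lambda(t_j)^p)$. This is clear on a
product, and it follows from (\ref{eq_half}) on a half collar. The fiber
integral is obtained by integrating coefficients against $\mu$. So
(\ref{eq_int}) gives the bound, and dominated convergence gives the continuity.

b) Over $S\setminus\Delta$ the map $\pi$ is a proper submersion, and the
push-forward of currents commutes with $\partial$ and $\dbar$. By Lemma
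\ref{lem_loglog}a) applied along $D$, the derivatives of $\pi_*\eta$ on
$S\setminus\Delta$ are thus $\pi_*\partial\eta$, $\pi_*\dbar\eta$ and
$\pi_*\partial\dbar\eta$. These forms have log-log growth by a). By Lemma
\ref{lem_loglog}a) applied along $\Delta$, they are also the derivatives on $S$.
\end{proof}

\begin{lem}\label{lem_cs}
If $h^\xi$ is pre-log-log along $\pi^{-1}(\Delta)$, then $B=\pi_*\beta$ is
pre-log-log along $\Delta$, and $\ddc B=\frac12\pi_*\tr[\Omega^2-\Omega_0^2]$ on
$S\setminus\Delta$.
\end{lem}

\begin{proof}
We compute over $S\setminus\Delta$, where everything is smooth. Let $\nabla_s$
be the Chern connections along the path defining $\beta$, and put
$A_s=\nabla_s-\nabla_0$. Then $\dot A_s=\nabla_s^{1,0}u_s$ and
$\Omega_s=\Omega_0+\frac{\imun}{2\pi}\dbar A_s$. The first identity and the
Bianchi identity give $\partial\beta=-\int_0^1\tr[\dot A_s\Omega_s]\,ds$. The
second gives
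\[
2\tr[\dot A_s\Omega_s]=\frac{d}{ds}\tr[A_s(\Omega_0+\Omega_s)]
+\frac{\imun}{2\pi}\,\dbar\,\tr[A_s\wedge\dot A_s].
\]
The last trace has type $(2,0)$, so its fiber integral vanishes. Hence
\[
\partial B=-\tfrac12\,\pi_*\tr[A_1(\Omega_0+\Omega)],
\]
and applying $\dbar$ gives the formula for $\ddc B$. By hypothesis, $A_1$ and
$\Omega$ have log-log growth. As $B$ is real, Lemma \ref{lem_push}a) shows that
$dB$ and $\ddc B$ have log-log growth. By Lemma \ref{lem_loglog}b), so has $B$.
\end{proof}

\subsection{Proof of Theorem C}\label{sect_pfC}

By Theorem \ref{thm_bb}, the function $F_0+G$ is very nice. In particular it is
continuous, and it is nice if $\Delta$ has normal crossings. It remains to
examine the other terms of (\ref{eq_main}).

\medskip
\textbf{Assumption S1.} Choose $h_0^\xi=h^\xi$, so that $\psi=\beta=0$, and
\[
h_0^L=e^\varphi h^L,\qquad
\varphi=-\sum_i\chi_0(z_i)\ln\norm{dz_i/z_i}^2_{h^L}.
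\]
This metric is smooth on $X$ and satisfies (\ref{eq_ref}). The form $\alpha$ is
now supported in the products $V_i$, away from the nodes. Its restriction to the
fibers of $V_i$ is $f(z,t)\mu$. Since $h^L$ is pre-log-log of infinite order,
$f$ and each of its derivatives in $t,\overline t$ are $O(\Lambda(z)^p)$ for
some $p$, locally uniformly in $t\in S$. By (\ref{eq_int}) we may differentiate
under the integral sign. So $\pi_*\alpha$ is smooth on $S$, and $F$ is very
nice.

\medskip
\textbf{Assumption S2.} The functions $\varphi,\psi$ are pre-log-log, and the
forms $\ell,c$ are closed with log-log growth. So $\alpha$ is pre-log-log along
$\pi^{-1}(\Delta)\cup D$, and $\pi_*\alpha$ is nice by Lemma \ref{lem_push}b).
The function $\pi_*\beta$ is pre-log-log by Lemma \ref{lem_cs}. So is
$\sigma_i^*\psi$, since it is the restriction to $\{z_i=0\}$ of a function on
$V_i$ which is pre-log-log along $\pi^{-1}(\Delta)$. Thus $F$ is nice.

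\medskip
\textbf{Assumption S3.} Choose $h_0^\xi=h^\xi$, so that $\psi=\beta=0$ and
$\alpha=\varphi(a\ell_0+a\ell+bc)$. On a piece from Section \ref{sect_push},
write the restriction of $\alpha$ to the fibers as $f(z,t)\mu$. We claim that
\[
f(z,t)=O(\Lambda(z)^p)\quad\text{uniformly in }t .
\]
On a product, this is immediate from \textbf{S3}. On a half collar, the distance
to $\Sigma$ is comparable to $|z|$, so $\varphi=O(\Lambda(z)^p)$. There $\ell$
has Poincar\'e growth, so its restriction to the fibers is $O(1)\mu$ by
(\ref{eq_half}). This proves the claim.

Now let $t\to t_0$ in $S\setminus\Delta$. Then $\delta(t)\to0$. For fixed
$z\ne0$, the point with coordinates $(z,t)$ tends to a point of
$X\setminus(\Sigma\cup D)$, where $f$ is continuous. By (\ref{eq_int}) and
dominated convergence, $\pi_*\alpha(t)$ has a finite limit, equal to
$\pi_*\alpha(t_0)$ if $t_0\notin\Delta$. As $t_0$ is arbitrary and
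$S\setminus\Delta$ is dense, the norm extends continuously to $S$. \qed

\section{Differentiating the formula: a proof of Theorem D}

In this section we apply $\ddc$ to (\ref{eq_main}), keeping the choices made in
Section \ref{sect_pfC}. The left-hand side of (\ref{eq_curv}) is $-\ddc[F]$.

The forms $\gamma_0$ and $\nu_0$ are supported in the products $V_i$, and
$\Theta_0=6c_0$ near $D$. So the Poincar\'e-Lelong formula gives the identity of
smooth forms $\ddc G=6\sum_i\sigma_i^*c_0-\pi_*(\nu_0\Theta_0)$. By Theorem
\ref{thm_bb}, the form $\pi_*P_0$ is locally integrable, and
\begin{equation}\label{eq_d1}
\ddc[F_0+G]=[\pi_*P_0]+6\sum_i\sigma_i^*c_0 .
\end{equation}
We claim that the remaining terms satisfy
\begin{equation}\label{eq_d2}
\ddc[\pi_*\alpha+12\,\pi_*\beta]=[\pi_*(P-P_0)],\qquad
\ddc[\sigma_i^*\psi]=[\sigma_i^*(c-c_0)].
\end{equation}

Under \textbf{S2}, the forms $P$ and $\sigma_i^*c$ have log-log growth, and so
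has $\pi_*P$ by Lemma \ref{lem_push}a). The identities (\ref{eq_d2}) follow from
(\ref{eq_ddc}) and Lemmas \ref{lem_loglog}a), \ref{lem_push}b), \ref{lem_cs}.

Under \textbf{S1}, we have $h_0^\xi=h^\xi$ and $\psi=\beta=0$, so the second
identity is trivial. Lemma \ref{lem_push}b), applied to the smooth family over
$S\setminus\Delta$, gives $\ddc\pi_*\alpha=\pi_*(P-P_0)$ there. But
$\pi_*\alpha$ is smooth on $S$. So $\pi_*(P-P_0)$ extends smoothly, $\pi_*P$ is
locally integrable, and the first identity holds on $S$.

Adding up (\ref{eq_d1}) and (\ref{eq_d2}) according to (\ref{eq_main}), we
obtain
\[
\ddc[F]=[\pi_*P]+6\sum_i[\sigma_i^*c],
\]
which is (\ref{eq_curv}). Finally,
$[\sigma_i^*c]=\sigma_i^*c_0+\ddc[\sigma_i^*\psi]$ is closed, and the last
display then shows that $[\pi_*P]$ is closed as well. \qed

\begin{thebibliography}{99}
\small

\bibitem{BB} J.-M. Bismut and J.-B. Bost. Fibr\'es d\'eterminants, m\'etriques
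de Quillen et d\'eg\'en\'erescence des courbes. \emph{Acta Math.} 165 (1990),
1--103.

\bibitem{BGS1} J.-M. Bismut, H. Gillet and C. Soul\'e. Analytic torsion and
holomorphic determinant bundles I. \emph{Comm. Math. Phys.} 115 (1988), 49--78.

\bibitem{BGS3} J.-M. Bismut, H. Gillet and C. Soul\'e. Analytic torsion and
holomorphic determinant bundles III. \emph{Comm. Math. Phys.} 115 (1988),
301--351.

\bibitem{BC} R. Bott and S. S. Chern. Hermitian vector bundles and the
equidistribution of the zeroes of their holomorphic sections. \emph{Acta Math.}
114 (1965), 71--112.

\bibitem{BKK1} J. I. Burgos Gil, J. Kramer and U. K\"uhn. Arithmetic
characteristic classes of automorphic vector bundles. \emph{Doc. Math.} 10
(2005), 619--716.

\bibitem{BKK2} J. I. Burgos Gil, J. Kramer and U. K\"uhn. Cohomological
arithmetic Chow rings. \emph{J. Inst. Math. Jussieu} 6 (2007), 1--172.

\bibitem{CS} S. S. Chern and J. Simons. Characteristic forms and geometric
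invariants. \emph{Ann. of Math.} 99 (1974), 48--69.

\bibitem{Del} P. Deligne. Le d\'eterminant de la cohomologie.
\emph{Contemp. Math.} 67 (1987), 93--177.

\bibitem{Eri} D. Eriksson. Degenerating Riemann surfaces and the Quillen metric.
arXiv:1106.3092.

\bibitem{EFW} D. Eriksson, G. Freixas i Montplet and R. A. Wentworth. Complex
Chern-Simons bundles in the relative setting. arXiv:2109.02033.

\bibitem{Fin1} S. Finski. Analytic torsion for surfaces with cusps I. Compact
perturbation theorem and anomaly formula. \emph{Comm. Math. Phys.} 378 (2020).
Numbering as in arXiv:1812.10442.

\bibitem{Fin2} S. Finski. Analytic torsion for surfaces with cusps II.
Regularity, asymptotics and curvature theorem. arXiv:1812.11739.

\bibitem{Fin3} S. Finski. Quillen metric for singular families of Riemann
surfaces with cusps and compact perturbation theorem. arXiv:1911.09087.

\bibitem{FrTh} G. Freixas i Montplet. \emph{G\'en\'eralisations de la th\'eorie
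de l'intersection arithm\'etique.} PhD thesis, Universit\'e Paris-Sud, 2007.

\bibitem{Fr} G. Freixas i Montplet. Heights and metrics with logarithmic
singularities. arXiv:0704.1046.

\bibitem{Mum} D. Mumford. Hirzebruch's proportionality theorem in the
non-compact case. \emph{Invent. Math.} 42 (1977), 239--272.

\bibitem{Q} D. Quillen. Determinants of Cauchy-Riemann operators over a Riemann
surface. \emph{Funct. Anal. Appl.} 19 (1985), 31--34.

\bibitem{TZ} L. A. Takhtajan and P. G. Zograf. A local index theorem for
families of $\dbar$-operators on punctured Riemann surfaces and a new K\"ahler
metric on their moduli spaces. \emph{Comm. Math. Phys.} 137 (1991), 399--426.

\bibitem{Wol} S. A. Wolpert. Cusps and the family hyperbolic metric.
\emph{Duke Math. J.} 138 (2007), 423--443.

\end{thebibliography}
\end{document}
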